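\documentclass[12pt,reqno]{article}

\title{A Short Proof of Quartic Growth for the\\ Uniform Infinite Planar Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\barB}{{\overline{B}}}
\newcommand{\D}{\partial}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\note}{{\medskip\noindent \bf Note.\ }}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Angel's theorem that balls in the uniform infinite
planar triangulation (UIPT), and their hulls, a.s.\ have volume $r^4$ up to
polylogarithmic factors. Hulls are treated by drift computations for the
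peeling process and a deterministic bound on the number of layers it has
completed. The bound for balls is deduced from the one for hulls by moving
the root. All the logarithmic factors are improved.

The same computations show that the boundary of the hull has size $r^2$ up to
polylogarithmic factors, and that site percolation has $p_c=1/2$, with no
infinite cluster at $p_c$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

The uniform infinite planar triangulation (UIPT) was constructed by Angel and
Schramm \cite{AS} as the local limit of large uniform triangulations of the
sphere. Angel \cite{An} proved that its balls grow like $r^4$, up to powers
of $\log r$. His tool was peeling, an exploration going back to Watabiki
\cite{Wa} which reveals one triangle at a time and fills in any finite region
that is cut off. The proof starts from two-sided almost sure estimates for
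the length of the explored boundary. The volume of the hull (the ball with
its holes filled) is then estimated by comparison with stable random
variables. Finally, a second exploration, of a disc with a marked vertex,
shows that enough of this volume lies in the ball itself.

Hulls are now understood very precisely. Krikun \cite{Kr} described their
boundaries by a branching process, and M\'enard \cite{Me} used that
description to compute the generating function of their volume when loops are
allowed. Curien and Le Gall \cite{CLG} found the joint scaling limit of
boundary and volume. These results give no lower bound for the ball, since
they do not say how deep the holes are. For quadrangulations and other
bipartite maps, the volume of the ball and the depth of the holes are
obtained from bijections with labeled trees; see Benjamini and Curien
\cite{BC} and Curien and Marzouk \cite{CM}.

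\medskip

The proof given here uses a single exploration, and needs no stable laws,
scaling limits or bijections. It rests on two observations.

The first is that the number of layers completed by the exploration is
\emph{deterministically} at most $1/\log 2$ times the sum of the reciprocals
of the boundary lengths seen so far (Lemma~\ref{lem:clock}). With a first
moment estimate for this sum, it follows that a hull is very unlikely to be
much smaller than $r^4$.

The second is that a deep hole in the ball around the root contains a whole
hull of large radius around some other vertex (Lemma~\ref{lem:nest}). That
hull would be much too small for its radius. By invariance under re-rooting,
no vertex near the root has such a hull. So there are no deep holes, and each
hull is contained in a slightly larger ball.

\medskip

Several of the ingredients are borrowed. From \cite{An} we take the peeling
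process, the comparison between the duration of a layer and its length, the
use of one large hole to produce volume, and the exploration of a percolation
interface, in which a large jump or a negative drift eliminates one color.
Generating functions are also used there for the drift and the hitting
probabilities of the boundary length. That this length is an $h$-transform of
a random walk is from \cite{CLG}, and functions like our $h_\beta$ appear in
Budd \cite{Bu}. Our peeling rule is essentially that of \cite{BC}. The sum of
reciprocals is the clock of the Eden model, which is compared with graph
distance in the scaling limit in \cite{CLG}. It is also a familiar argument
that a region of small volume cannot contain a large ball; see \cite{MR} for
a recent use. That argument takes the volume of balls as its input. We apply
it to hulls, and get the volume of balls as its output.

\medskip

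Section~\ref{sec:peeling} sets up the exploration and
Section~\ref{sec:markov} contains the drift computations.
Sections~\ref{sec:boundary}, \ref{sec:hull} and \ref{sec:ball} treat the
boundary, the hull and the ball. The volume bounds use nothing from
Section~\ref{sec:boundary} after Lemma~\ref{lem:moment}. Percolation is
discussed in Section~\ref{sec:perc}.

Throughout, $c$ and $C$ denote positive constants which may change from line
to line, and $f\asymp g$ means $cg\le f\le Cg$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Main Results}
%%%%%%%%%%%%%%%%%%%%%%%%%

As in \cite{An}, triangulations are of type II: multiple edges are allowed
and loops are not. The root is an oriented edge, starting at the root vertex
$o$. For $r\ge1$ the ball $B_r(x)$ is the union of the closed triangles
having a vertex at distance less than $r$ from $x$. Its vertices are those
within distance $r$ of $x$. The hull $\barB_r(x)$ is obtained by adding the
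bounded components of the complement. We omit $x$ when $x=o$. We write $|S|$
for the number of vertices of $S$, and $\D\barB_r$ for the boundary cycle of
the hull.

\begin{thm}\label{thm:hull}
There is $c>0$ such that for every $\ep>0$, a.s.\ for all large $r$,
\[
\frac{c\,r^4}{(\log\log r)^4}\le|\barB_r|\le r^4\log^{1+\ep}r .
\]
\end{thm}

\begin{thm}\label{thm:ball}
For every $\ep>0$, a.s.\ for all large $r$,
\[
\frac{r^4}{\log^{5+\ep}r}\le|B_r|\le r^4\log^{1+\ep}r .
\]
\end{thm}

These imply Theorems 1.1 and 1.2 of \cite{An}, where the power of the
logarithm is $6+\ep$ in the upper bounds, and $32/3+\ep$ and $33/2+\ep$ in
the lower bounds. The other two main results of \cite{An} need little extra
work. In the first of them the powers obtained there are $6+\ep$ below and
$3$ above.

\begin{thm}\label{thm:boundary}
For every $\ep>0$, a.s.\ for all large $r$,
\[
\frac{r^2}{\log^{3+\ep}r}\le|\D\barB_r|\le r^2\log^{1/2+\ep}r .
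\]
\end{thm}

\begin{thm}\label{thm:perc}
For almost every sample of the UIPT, site percolation has critical
probability $1/2$, and a.s.\ has no infinite cluster at $p=1/2$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Background}
%%%%%%%%%%%%%%%%%%%%%%%

We use only the following facts about planar maps.

\subsubsection{Enumeration}

Let $\phi_{n,m}$ be the number of triangulations of an $(m+2)$-gon with $n$
internal vertices, rooted on the boundary. Gluing the two sides of a 2-gon
together counts as a triangulation, so $\phi_{0,0}=1$. The classical formulas
(\cite{GJ}; see \cite[Theorem 2.1 and Proposition 2.4]{AS}) are
\[
\phi_{n,m}=\frac{2^{n+1}(2m+1)!\,(2m+3n)!}{m!^2\,n!\,(2m+2n+2)!}
\]
and, for $t=\theta(1-2\theta)^2$ with $0\le\theta\le1/6$,
\begin{equation}\label{eq:Z}
Z_m(t):=\sum_n\phi_{n,m}t^n
=\frac{(2m)!}{m!\,(m+2)!}\cdot
 \frac{1+(1-6\theta)(m+1)}{(1-2\theta)^{2m+2}} .
\end{equation}
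Put $\alpha=27/2$, so that $\theta=1/6$ corresponds to $t=1/\alpha$. The
\emph{free} triangulation of an $(m+2)$-gon gives probability
$\alpha^{-n}/Z_m(1/\alpha)$ to each triangulation with $n$ internal vertices.

Let $h_\beta(m)$ be the coefficient of $x^m$ in $(1-x)^{-\beta}$, which is
$0$ for $m<0$. For $\beta>0$ and $m\ge0$ we have
$h_\beta(m)\asymp(m+2)^{\beta-1}$. The increasing function
\[
h(m):=h_{3/2}(m)=\frac{(2m+1)!}{4^m\,m!^2}\asymp\sqrt{m+2}
\]
has a special role: the formula for $\phi$ gives, for fixed $j$ and $m$,
\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac{\phi_{n-j,m}}{\phi_{n,0}}=\alpha^{-j}\,9^m\,h(m).
\end{equation}

\subsubsection{The Limit and Re-rooting}

The uniform rooted triangulation of the sphere with $N$ vertices converges
locally in law as $N\to\infty$. The limit is the UIPT, denoted $\T$. It is
a.s.\ a locally finite, one-ended triangulation of the plane
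\cite[Theorems 1.8 and 1.10]{AS}.

The root $e_0$ of a finite uniform triangulation is uniform among its
oriented edges \cite[Proposition 3.1]{AS}. Hence, as for any local limit of
uniformly rooted finite graphs \cite{BS,AL}, the mass transport principle
holds: for every measurable function $F\ge0$ of a triangulation with two
marked oriented edges,
\begin{equation}\label{eq:mtp}
\E\sum_e F(\T,e_0,e)=\E\sum_e F(\T,e,e_0).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Peeling Process}\label{sec:peeling}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{patch} is a finite rooted triangulation of a disc bounded by a simple
cycle, with the root anywhere in it. The root edge alone is also a patch,
with a boundary of length 2. Write $S\subset\T$ if $\T$ is obtained by
triangulating the outside of the patch $S$.

Slitting the root edge shows that there are $\phi_{N-2,0}$ rooted
triangulations of the sphere with $N$ vertices. If $S$ has boundary length
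$m+2$, then $\phi_{N-|S|,m}$ of them contain $S$. By \eqref{eq:ratio},
\begin{equation}\label{eq:patch}
\P(S\subset\T)=\alpha^{2-|S|}\,9^m\,h(m).
\end{equation}

Let $S_0$ be the root edge. Given $S_n$, choose one of its boundary edges by
a rule depending only on $S_0,\dots,S_n$, and \emph{peel} it: add to $S_n$
the triangle on its outer side, together with the bounded region enclosed, if
any. The result is a patch $S_{n+1}$. Let $M_n+2$ be the boundary length of
$S_n$.

Any possible history ending in a patch $S$ is the same event as
$\{S\subset\T\}$. So the transition probabilities are ratios of the
quantities \eqref{eq:patch}. Given the past, with $M_n=m$, the possibilities
are as follows.
\begin{itemize}
\item The third vertex of the triangle is \emph{new}, and $M_{n+1}=m+1$. This
has probability
\[
\frac23\,\frac{h(m+1)}{h(m)} .
\]
\item The third vertex is on the boundary. Then for some $1\le k\le m$, the
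first $k$ boundary vertices on one side of the peeled edge, starting with its
endpoint, are \emph{swallowed}, i.e., leave the boundary. A $(k+1)$-gon is
enclosed and $M_{n+1}=m-k$. For a given side and a given filling with $j$
internal vertices, the probability is $\alpha^{-j}9^{-k}h(m-k)/h(m)$. Thus
the filling is free, and each side has total probability
\[
q_k\,\frac{h(m-k)}{h(m)},\quad\text{where}\quad
q_k=\frac{Z_{k-1}(1/\alpha)}{9^k}=\frac{(2k-2)!}{4^k(k-1)!\,(k+1)!}
\asymp k^{-5/2}.
\]
\end{itemize}
In particular $M_n$ is a Markov chain, whose law does not depend on the rule.
We may equally start from any patch $S$, conditioning on $S\subset\T$. Unless
we say otherwise, we start from the root edge and $M_0=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Drift of the Markov Chain}\label{sec:markov}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Delta f(m)=\E\big(f(M_{n+1})-f(M_n)\mid M_n=m\big)$. For a bounded
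stopping time $\sigma$,
\begin{equation}\label{eq:dynkin}
\E f(M_\sigma)=f(M_0)+\E\sum_{n<\sigma}\Delta f(M_n).
\end{equation}
Drifts are easy to compute, because the binomial series gives
\begin{equation}\label{eq:binom}
\frac23-x+\sum_{k\ge1}2q_kx^{k+1}=\frac23(1-x)^{3/2}.
\end{equation}

\begin{lemma}\label{lem:drift}
The following functions of $m\ge0$ have the stated drifts. In (b), $j\ge0$ is
fixed.
\[
\begin{array}{lll}
\mathrm{(a)} & f=h_{7/2}/h\asymp(m+2)^2,\qquad & \Delta f(m)\asymp\sqrt{m+2};\\[3pt]
\mathrm{(b)} & f=h(m-j-1)/h(m)\in[0,1],\qquad & \Delta f(m)=\frac{2}{3h(j)}\one_{m=j};\\[3pt]
\mathrm{(c)} & f=h_{1/2}/h=1/(2m+1), & \Delta f(m)\le0;\\[3pt]
\mathrm{(d)} & f=h_3/h\asymp(m+2)^{3/2}, & \Delta f(m)\le1.
\end{array}
\]
\end{lemma}

\begin{proof}
Write $f=g/h$ and $G(x)=\sum_m g(m)x^m$. Then
\[
h(m)\,\Delta f(m)=\frac23g(m+1)-g(m)+\sum_{k=1}^m2q_k\,g(m-k),
\]
which by \eqref{eq:binom} is the coefficient of $x^{m+1}$ in
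$\frac23(1-x)^{3/2}G(x)$. In the four cases $(1-x)^{3/2}G(x)$ equals
$(1-x)^{-2}$, $x^{j+1}$, $1-x$ and $(1-x)^{-3/2}$. In the last case this
gives $\Delta f(m)=(2m+3)/(3m+3)$.
\end{proof}

By (b) and \eqref{eq:dynkin}, the expected number of visits to $j$ is at most
$\frac32h(j)$, from any starting point. Hence $M_n\to\infty$ a.s., and for
any starting point and any integer $L\ge1$,
\begin{equation}\label{eq:green}
\E\sum_{n\ge0}\frac{\one_{M_n<L}}{M_n+2}
\le\frac32\sum_{j<L}\frac{h(j)}{j+2}\le C\sqrt L .
\end{equation}
We will measure time by the \emph{clock}
\[
A_n=\sum_{i<n}\frac1{M_i+2}.
\]
Since $M_i\le i$, we have $A_n\ge\log(1+n/2)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Layers and Boundary Growth}\label{sec:boundary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next we use the following rule. Choose a boundary
vertex closest to $o$, and call it the \emph{pivot}. Peel the boundary edge
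to its right until the pivot is swallowed, and then choose a new pivot. A
shortest path from $o$ to the boundary stays in $S_n$, so the rule depends
only on what has been explored. A new vertex lies outside $S_n$ and is
adjacent to the pivot, so its distance from $o$ exceeds that of the pivot by
exactly 1. In particular the pivot is always a closest boundary vertex.

Let $T_r$ be the first time at which all boundary vertices are at distance at
least $r$ from $o$. Thus $T_0=0$. For $r\ge1$ these distances all equal $r$
at time $T_r$, and
\[
S_{T_r}=\barB_r .
\]
Indeed, each step before $T_r$ reveals a further triangle of $B_r$, so $T_r$
is finite and $S_{T_r}\subset\barB_r$. Conversely, every vertex at distance
less than $r$ from $o$ is interior to $S_{T_r}$, since a geodesic to it does
not meet the boundary. So $S_{T_r}$ contains $B_r$, and being a disc it
contains $\barB_r$.

The $D_r=T_{r+1}-T_r$ steps following time $T_r$ form \emph{layer} $r$. Put
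$P_r=M_{T_r}+2$, so that $P_0=2$ and $P_r=|\D\barB_r|$ for $r\ge1$.

\begin{lemma}\label{lem:clock}
For every $r$ we have $A_{T_r}\ge r\log2$.
\end{lemma}

\begin{proof}
All $P_{r+1}$ boundary vertices at the end of layer $r$ were created during
that layer, one at a time, so $D_r\ge P_{r+1}$. (For $r=0$ the other end of
the root edge may be an exception, but then there is also a step swallowing
$o$.) After $i$ steps of the layer the boundary length is at most $P_r+i$.
Therefore
\[
A_{T_{r+1}}-A_{T_r}\ge\sum_{i=0}^{P_{r+1}-1}\frac1{P_r+i}
\ge\log\frac{P_r+P_{r+1}}{P_r}
\ge\log2+\frac12\log\frac{P_{r+1}}{P_r},
\]
using $P_r+P_{r+1}\ge2\sqrt{P_rP_{r+1}}$. The last terms telescope, and
$P_r\ge P_0$.
\end{proof}

The upper bounds all come from the quantity
\[
s_r=1+\E\sum_{n<T_r}\sqrt{M_n+2}.
\]
By Lemma~\ref{lem:drift}(a), \eqref{eq:dynkin} and Fatou's lemma, every
stopping time $\sigma\le T_r$ satisfies
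\begin{equation}\label{eq:second}
\E(M_\sigma+2)^2\le Cs_r .
\end{equation}

\begin{lemma}\label{lem:moment}
For $r\ge1$ we have $s_r\le Cr^4$.
\end{lemma}

\begin{proof}
If $M_n\ge1$, the pivot is swallowed with probability at least
$q_1h(0)/h(1)=1/12$. If $M_n=0$ then $M_{n+1}=1$. Hence, given the past, the
number of steps spent at a pivot is dominated by twice a geometric variable
of mean 12. Layer $r$ has at most $P_r$ pivots, as no vertex at distance $r$
is added to the boundary during it. Thus $\E D_r^2\le C\,\E P_r^2$.

During layer $r$ the boundary length is at most $P_r+D_r$. By Jensen's
inequality and \eqref{eq:second},
\[
s_{r+1}-s_r\le\E(P_r+D_r)^{3/2}\le C\big(\E P_r^2\big)^{3/4}\le Cs_r^{3/4}.
\]
So $s_r^{1/4}$ has bounded increments.
\end{proof}

The next lemma holds for any peeling rule.

\begin{lemma}\label{lem:Mlarge}
For every $\ep>0$, a.s.\ $M_n\ge A_n^2\log^{-3-\ep}A_n$ for all large $n$.
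\end{lemma}

\begin{proof}
Let $a,\ell\ge1$, and let $\sigma$ be the hitting time of
$L=\lceil(a\ell)^{2/3}\rceil$. The chain moves up by unit steps, so it is
below $L$ before $\sigma$, and \eqref{eq:green} gives
$\P(A_\sigma\ge a)\le C\sqrt L/a$. By Lemma~\ref{lem:drift}(c), the
probability of visiting $[0,\ell]$ after $\sigma$ is at most
$(2\ell+1)/(2L+1)$. Hence
\[
\P(A_n\ge a\text{ and }M_n\le\ell\text{ for some }n)
\le C\Big(\frac{\sqrt L}a+\frac\ell L\Big)
\le C\Big(\frac\ell{a^2}\Big)^{1/3}.
\]
This is summable in $j$ for $a=2^j$ and $\ell=4^jj^{-3-\ep/2}$. Apply
Borel--Cantelli, and choose $j$ with $2^j\le A_n<2^{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
For the lower bound take $n=T_r$ in Lemma~\ref{lem:Mlarge} and use
Lemma~\ref{lem:clock}. For the upper bound, apply \eqref{eq:second} to the
minimum of $T_r$ and the first time that $M_n\ge L$. With
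Lemma~\ref{lem:moment} this gives
\[
\P\Big(\max_{n\le T_r}M_n\ge L\Big)\le Cr^4/L^2 .
\]
Take $r=2^j$ and $L=4^jj^{1/2+\ep}$, and use Borel--Cantelli. In both bounds,
constants are absorbed by changing $\ep$.
\end{proof}

\note The boundary estimated in \cite{An} is also $P_r$. One could instead
count only those vertices of $B_r$ which have a neighbor in the infinite
component of the \emph{graph} $\T\setminus B_r$. They all lie on
$\D\barB_r$, so the upper bound is unchanged. The lower bound holds with
$4+\ep$ in place of $3+\ep$. Indeed, by Borel--Cantelli, a.s.\ for large $i$
the $i$'th pivot lasts at most $C\log i$ steps, and for large $r$ we have
$T_{r+1}\le r^6$, since $\E T_r\le s_r$. Each vertex of $\D\barB_{r+1}$ lies
in the infinite component and was created next to a pivot of layer $r$. So at
least $cP_{r+1}/\log r$ of these pivots are counted.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Volume of the Hull}\label{sec:hull}
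%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A step which swallows $k$ vertices adds the internal vertices of a free
triangulation of a $(k+1)$-gon. Let $N_k$ denote their number.

\begin{lemma}\label{lem:free}
We have $\E N_k\le k^2$, and $\P(N_k>k^2/25)\ge1/10$ for $k\ge2$.
\end{lemma}

\begin{proof}
Substituting $\theta=(1-2u)/6$ in \eqref{eq:Z} gives, for $0\le u\le1/2$,
\[
\E\,(1-3u^2-2u^3)^{N_k}=\frac{1+2ku}{(1+u)^{2k}} .
\]
The right side is $1-k(2k-1)u^2+O(u^3)$ as $u\to0$, so $\E N_k=k(2k-1)/3$.
At $u=1/k$ the right side is at most $3/4$. On the event $N_k\le k^2/25$ the
variable on the left is then at least $1-4N_k/k^2\ge21/25$. So this event has
probability at most $25/28$.
\end{proof}

\begin{prop}\label{prop:hull}
For all $r\ge1$ and $v\ge1$,
\[
\E|\barB_r|\le Cr^4
\qquad\text{and}\qquad
\P(|\barB_r|\le v)\le2\exp\big(-cr/v^{1/4}\big).
\]
\end{prop}

\begin{proof}
Given the past, with $M_n=m$, the next step adds on average at most
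$1+\sum_{k\le m}2q_kk^2\le C\sqrt{m+2}$ vertices. So $\E|\barB_r|\le Cs_r$,
and the first claim is Lemma~\ref{lem:moment}.

Call a step \emph{large} if it adds more than $v$ vertices, and let $\tau$ be
the number of steps up to and including the first large one. Put
$L=\lceil5\sqrt v\,\rceil$. If $M_n=m\ge4L$, then by Lemma~\ref{lem:free} the
next step is large with probability at least
\[
\frac1{10}\sum_{k=L}^{2L}q_k\frac{h(m-k)}{h(m)}\ge cL^{-3/2}.
\]
Hence the expected number of times $n<\tau$ with $M_n\ge4L$ is at most
$CL^{3/2}$. Each of them adds at most $1/(4L)$ to the clock. The other times
are covered by \eqref{eq:green}. Thus, from any starting point,
\[
\E A_\tau\le C\sqrt L\le a,\qquad\text{where } a=Cv^{1/4}\ge1 ,
\]
and so $\P(A_\tau\ge2a)\le1/2$.

Let $\rho_j$ be the first $n$ with $A_n\ge3aj$. The clock advances by at
least $2a$ between $\rho_j$ and $\rho_{j+1}$, since its increments are less
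than $a$. The strong Markov property gives
$\P(\tau>\rho_{j+1})\le\frac12\P(\tau>\rho_j)$, so
$\P(\tau>\rho_j)\le2^{-j}$. Finally, if $|\barB_r|\le v$ then $\tau>T_r$, and
by Lemma~\ref{lem:clock} we have $T_r\ge\rho_j$ for
$j=\lfloor(r\log2)/(3a)\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
By Proposition~\ref{prop:hull} and Markov's inequality, for $c$ small enough
and $j$ large,
\[
\P\big(|\barB_{2^j}|\ge2^{4j}j^{1+\ep/2}\big)\le Cj^{-1-\ep/2},
\qquad
\P\big(|\barB_{2^j}|\le c\,2^{4j}/\log^4j\big)\le2j^{-2}.
\]
Use Borel--Cantelli and the monotonicity of $|\barB_r|$ in $r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Volume of the Ball}\label{sec:ball}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that a hull is contained in a ball of slightly larger radius. The
first lemma is deterministic.

\begin{lemma}\label{lem:nest}
Let $R\ge r\ge1$. If some vertex of $\barB_r$ is not in $B_{2R}$, then there
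is a vertex $x$ at distance $2R+1$ from $o$ with $\barB_R(x)\subset\barB_r$.
\end{lemma}

\begin{proof}
Such a vertex $y$ lies in a bounded component $U$ of the complement of $B_r$.
Follow a geodesic from $y$ towards $o$ until the vertex $x$ at distance
$2R+1$ from $o$. This path and $B_R(x)$ form a connected set, all of whose
vertices are at distance more than $r$ from $o$. It is therefore disjoint
from $B_r$, and so $B_R(x)\subset U$. The complement of $U$ is connected
(since $B_r$ is), unbounded, and disjoint from $B_R(x)$. Hence it is disjoint
from $\barB_R(x)$, i.e., $\barB_R(x)\subset U\subset\barB_r$.
\end{proof}

By Proposition~\ref{prop:hull} we may fix $c_0>0$ so that
$v_R=c_0R^4/\log^4R$ satisfies $\P(|\barB_R|\le v_R)\le2R^{-8}$ for all large
$R$.

\begin{lemma}\label{lem:uniform}
A.s.\ for all large $R$, every vertex $x$ within distance $3R$ of $o$ has
$|\barB_R(x)|>v_R$.
\end{lemma}

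\begin{proof}
Call $x$ \emph{thin} if $|\barB_R(x)|\le v_R$, and let $Q(x)$ be the set of
oriented edges starting within distance $3R$ of $x$. Whenever $x$ is thin and
$|Q(x)|\le R^6$, let each edge of $Q(x)$ send unit mass to each oriented edge
starting at $x$. The expected mass received by the root edge is at most
$R^6\,\P(o\text{ is thin})\le2R^{-2}$. By \eqref{eq:mtp} and Borel--Cantelli,
a.s.\ for all large $R$ the root edge sends no mass. This means that any thin
$x$ within distance $3R$ of $o$ has $|Q(x)|>R^6$.

For such an $x$, however, the edges of $Q(x)$ lie in $\barB_{6R+1}$. By
Euler's formula $|Q(x)|\le6|\barB_{6R+1}|$, which is less than $R^6$ for
large $R$ by Theorem~\ref{thm:hull}. So there is no such $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
The upper bound holds because $B_r\subset\barB_r$. For the lower bound let
$r=\lfloor R\log^{-5/4-\ep}R\rfloor$. By Theorem~\ref{thm:hull}, a.s.\ for
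all large $R$,
\[
|\barB_r|\le r^4\log^{1+\ep}r\le R^4\log^{-4-3\ep}R<v_R .
\]
Lemmas~\ref{lem:nest} and \ref{lem:uniform} then show that every vertex of
$\barB_r$ is in $B_{2R}$. By Theorem~\ref{thm:hull} again, for large $R$,
\[
|B_{2R}|\ge|\barB_r|\ge\frac{c\,r^4}{(\log\log r)^4}
\ge\frac{R^4}{\log^{5+5\ep}R}.
\]
Since $|B_R|$ is monotone and $\ep$ is arbitrary, the theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Site Percolation}\label{sec:perc}
%%%%%%%%%%%%%%%%%%%%%%%%%%

Color the vertices of $\T$ independently, black with probability $p$ and
white otherwise. The probabilities of Section~\ref{sec:peeling} remain valid
when the rule also looks at the colors in $S_n$, and each new vertex is black
with probability $p$ independently of the past.

We give each boundary vertex a \emph{label}, black or white, so that each
label occupies an arc. The initial labels need not be the true colors, but a
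new vertex is always labeled by its color. If both labels are present we peel
an edge whose ends have different labels, and otherwise we peel any edge.
Each label then continues to occupy an arc, possibly empty.

\begin{lemma}\label{lem:coexist}
For any $p$, a.s.\ there are not both an infinite black cluster and an
infinite white cluster.
\end{lemma}

\begin{proof}
If both exist, take an infinite simple path of each color, and a hull
containing both starting points. Cut each path at its last visit to the hull.
Thus for some patch $S\subset\T$ and some labeling of its boundary by two
arcs, there is an infinite path of each color which starts in the arc with
that label and otherwise avoids $S$. There are countably many labeled
patches, so we may fix one, condition on $S\subset\T$, and peel starting from
$S$.

If the two paths exist, then both labels survive forever: the last vertex of
either path in $S_n$ is on the boundary, and is labeled by the color of the
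path. We show that a.s.\ one of the labels disappears.

When $M_n=m$, the shorter arc has at most $m/2+1$ vertices. It is removed by
any step which swallows between $m/2+1$ and $3m/4$ vertices on its side. For
large $m$ this has probability at least $c(m+2)^{-3/2}$. Since
$M_n\to\infty$, by the conditional Borel--Cantelli lemma it suffices to show
that $\sum_n(M_n+2)^{-3/2}=\infty$ a.s. (For this divergence and its use in
peeling, compare \cite{CLG,CM}.) By Lemma~\ref{lem:drift}(d), the variables
\[
Y_N=N^{-2}\sum_{N\le n<2N}(M_n+2)^{3/2}
\]
have bounded expectation, so $\liminf Y_N<\infty$ a.s.\ by Fatou's lemma. By
Cauchy--Schwarz, $\sum_{N\le n<2N}(M_n+2)^{-3/2}\ge1/Y_N$, and so the series
diverges.
\end{proof}

\begin{lemma}\label{lem:super}
If $p>1/2$, then a.s.\ there is an infinite black cluster.
\end{lemma}

\begin{proof}
Evaluating \eqref{eq:binom} and its derivative at $x=1$ gives
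$\sum_kkq_k=1/3$, which exceeds $\frac23(1-p)$. So we may choose $J$, and
then small $\lambda,\delta>0$, with
\begin{equation}\label{eq:neg}
\frac23(1-p)(e^\lambda-1)-\sum_{k\le J}q_k(1-e^{-\lambda k})\le-2\delta .
\end{equation}
Let $K$ be a large constant. Peel from the root edge, with both its ends
labeled black. Whenever $M_n<K$ or no black label is left, \emph{reset} the
labels by making them all black. Let $W_n$ be the number of white labels
after step $n$, before any reset.

If $W_n<J$ or there is a reset at time $n$, then $W_{n+1}\le J$. Otherwise
$M_n=m\ge K$ and the peeled edge has one end of each label. Then $W$
increases by 1 with probability $\frac23(1-p)h(m+1)/h(m)$, and does not
increase otherwise. For each $k\le J$ it decreases by $k$ with probability at
least $q_kh(m-k)/h(m)$. These ratios of values of $h$ tend to 1 as
$m\to\infty$, so for $K$ large enough \eqref{eq:neg} gives
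\[
\E e^{\lambda W_{n+1}}\le(1-\delta)\,\E e^{\lambda W_n}+e^{\lambda J}.
\]
Hence $\E e^{\lambda W_n}$ is bounded, and a.s.\ $W_n=O(\log n)$. On the
other hand $M_n/\log n\to\infty$ a.s., by Lemma~\ref{lem:Mlarge} and the
bound $A_n\ge\log(1+n/2)$. So there are only finitely many resets.

Every peeled edge has an end labeled black. Therefore each black new vertex
created after the last reset is joined by a black path to a neighbor of the
finite set of vertices which were on the boundary at that reset. There are
a.s.\ infinitely many such vertices, since each step creates one with
conditional probability at least $2p/3$. As $\T$ is locally finite, one of
their clusters is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
Let $p=1/2$. Given $\T$, the existence of an infinite black cluster has
probability 0 or 1 by Kolmogorov's zero-one law, and by symmetry an infinite
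white cluster has the same probability. By Lemma~\ref{lem:coexist} the common
value is 0 for almost every $\T$. In particular $p_c\ge1/2$ a.s.
Lemma~\ref{lem:super}, applied to all rational $p>1/2$, gives $p_c\le1/2$
a.s.
\end{proof}

\end{document}
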